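\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remarks}

\newcommand{\area}{\mathsf{area}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\fwex}{\mathsf{fwex}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\title[Signed countings of alcoves]{Signed Countings of Alcoves and\\ the Springer Numbers of All Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

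\begin{abstract}
The Springer number of a Weyl group is the size of its largest descent class. We prove that in every type it is the signed count of the regions of the Shi arrangement. Type A is a theorem of Kreweras on Euler numbers, and type D gives a signed counting of the Springer numbers of type D.

This is one case of a general identity. For each $d$ coprime to the Coxeter number $h$, a signed count of the alcoves in the $d$-fold dilated fundamental alcove equals the size of a descent class. The descent set is the sign pattern of the eigenvector of the Coxeter graph for the eigenvalue $2\cos(\pi d/h)$. The proof does not use the classification. It also shows that the descent class counts the spheres in the real Milnor fibre of an invariant polynomial of degree $d+1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be an irreducible Weyl group with simple reflections $s_1,\dots,s_n$. For $J\subseteq[n]:=\{1,\dots,n\}$, let $\beta(J)$ be the number of elements of $W$ with descent set $J$. Multiplication by the longest element shows that $\beta(J)=\beta([n]\setminus J)$.

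The Coxeter graph of $W$ is a tree, so it has a unique bipartition. Springer \cite{Springer} proved that $\beta(J)$ is largest when $J$ is one of the two parts. The maximum is the \emph{Springer number} $K(W)$, and Arnol'd \cite{Arnold} described it by snakes. The numbers $K(A_{n-1})=E_n$ and $K(B_n)=S_n$ have the generating functions
\[
\sum_{n\ge0}E_n\frac{x^n}{n!}=\tan x+\sec x,\qquad
\sum_{n\ge0}S_n\frac{x^n}{n!}=\frac1{\cos x-\sin x},
\]
and $K(D_n)=5,23,151,1141,\dots$ for $n=3,4,5,6,\dots$.

The Euler numbers $E_n$ arise from several signed countings. Our goal is a single signed counting that produces $K(W)$ for every $W$, together with an explanation of why a descent class appears.

\subsection{Backgrounds}
Counting permutations, or derangements, by the parity of their excedances gives $\pm E_n$ or $0$. Eu, Fu, Hsu and Liao \cite{EFHL} carried this over to signed permutations (see also \cite{Liao}). For the set $B_n^*$ of those without fixed points, and the flag weak excedance number $\fwex$, they found
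\[
\sum_{\sigma\in B_n^*}(-1)^{\lfloor\fwex(\sigma)/2\rfloor}=(-1)^{\lfloor n/2\rfloor}S_n .
\]
The same sum over even-signed permutations does not give $K(D_n)$, and they asked for a statistic that does.

We generalize a different signed counting. Kreweras \cite{Kreweras} showed that the inversion enumerator of trees on $n+1$ labelled vertices takes the value $E_n$ at $q=-1$. By the Pak--Stanley labelling \cite{Stanley}, this polynomial also enumerates the regions of the Shi arrangement of type $A_{n-1}$. Chebikin and Postnikov \cite{CP} obtained other descent classes of the symmetric group from generalized parking functions at $q=-1$. Corteel, Josuat-Verg\`es and Vanden Wyngaerd \cite{CJV} obtained $q$-Euler numbers by setting one variable equal to $-1$ in the Hilbert series of the diagonal coinvariants.

All of these results concern type A. For general $W$, Josuat-Verg\`es \cite[Conjecture 8.10]{JV} recently conjectured that a signed dimension of Gordon's quotient of the diagonal coinvariants equals $K(W)$. That algebraic statement is neither used nor proved here.

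\subsection{Main results}
Let $V$ be the Euclidean space on which $W$ acts. Let $\Phi\subset V^*$ be the root system, with positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$ and Coxeter number $h$. Let $\omega_1,\dots,\omega_n\in V$ be the basis dual to the simple roots, and put $\rho=\sum_i\omega_i$. Thus $\alpha(\rho)=\hgt(\alpha)$ and $\theta(\rho)=h-1$.

The hyperplanes $\alpha=k$, for $\alpha\in\Phi^+$ and $k\in\Z$, cut $V$ into \emph{alcoves}. The fundamental alcove is $A_0=\{\alpha_1>0,\dots,\alpha_n>0,\ \theta<1\}$. Throughout, $d$ is a positive integer coprime to $h$, and
\[
c=d/h .
\]
The dilated simplex $dA_0$ consists of $d^n$ alcoves.

\begin{defi}
Let $\cH_d$ be the set of hyperplanes $\alpha=k$ with $|c\hgt(\alpha)-k|<c$. For an alcove $A$, let $\sep(A)$ be the number of hyperplanes in $\cH_d$ that separate $A$ from $A_0$.
\end{defi}

Let $m_{ij}$ be the order of $s_is_j$. Let $\mathsf M$ be the adjacency matrix of the Coxeter graph, with zero diagonal and off-diagonal entries $2\cos(\pi/m_{ij})$. The number $2\cos(\pi d/h)$ is a simple eigenvalue of $\mathsf M$, and its eigenvector has no zero entry. This is classical, and for $d>1$ it also follows from Proposition \ref{pro:eigen}.

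\begin{defi}
Let $J_d\subseteq[n]$ be the set of negative entries of this eigenvector. It is defined up to complement, so $\beta(J_d)$ is well defined.
\end{defi}

\begin{thm}\label{thm:main}
For every irreducible Weyl group and every $d$ coprime to $h$, we have
\[
\sum_{A\subseteq dA_0}(-1)^{\sep(A)}=\beta(J_d).
\]
\end{thm}

The \emph{Shi arrangement} consists of the hyperplanes $\alpha=0$ and $\alpha=1$ for $\alpha\in\Phi^+$. For a region $R$, let $\area(R)$ be the number of $\alpha\in\Phi^+$ with $0<\alpha<1$ on $R$. For $w\in W$, let $P_w=\{\alpha\in\Phi^+:w\alpha\in\Phi^+\}$, with the order induced from the root poset. The case $d=h+1$ of Theorem \ref{thm:main} gives the Springer numbers.

\begin{cor}\label{cor:shi}
For every irreducible Weyl group, we have
\[
\sum_{R}(-1)^{\area(R)}=\sum_{w\in W}\sum_{I}(-1)^{|I|}=K(W),
\]
where $R$ runs over the Shi regions and $I$ over the order ideals of $P_w$.
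\end{cor}

\begin{exa}
The $25$ Shi regions of type $B_2$ have area enumerator $8+8q+5q^2+3q^3+q^4$. Its value at $q=-1$ is $3=K(B_2)$.

In type $A_4$ with $d=2$, the set $\cH_2$ consists of the five walls of the central alcove of $2A_0$. Five alcoves lie beyond one of these walls, and ten, including $A_0$, lie beyond two. The signed count is $1-5+10=6$. The eigenvector $(\sin\frac{2\pi k}5)_{1\le k\le4}$ has signs $(+,+,-,-)$, and $\beta(\{3,4\})=6$.
\end{exa}

\begin{rem}
(i) In types $A_n$ and $B_n$, with the usual numbering, $J_d$ is the set of $k$ with $\lfloor dk/h\rfloor$ odd. The same rule holds in type $D_n$ if both ends of the fork are given the value $k=n-1$.

(ii) In every type, the sum in Theorem \ref{thm:main} is $K(W)$ when $d\equiv h\pm1\pmod{2h}$, and it is $1$ when $d\equiv\pm1\pmod{2h}$.

(iii) In type D, Corollary \ref{cor:shi} expresses $K(D_n)$ as a signed count of even-signed permutations, each decorated with an order ideal. The wording of the question in \cite{EFHL} asks for no decoration. The gain is one formula that holds in all types.
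\end{rem}

\subsection{Descent classes and real Milnor fibres}
The two sides of Theorem \ref{thm:main} are linked by a $W$-equivariant polynomial map $\Theta:V\to V$ of degree $d$, whose components are the singular polynomials of the Dunkl operators (Theorem \ref{thm:BEG}). It is proportional to the gradient of the invariant polynomial $Q(x)=\langle\Theta(x),x\rangle$. Let $C=\{\alpha_1>0,\dots,\alpha_n>0\}$ be the fundamental chamber. Our second result describes $Q$ completely up to homeomorphism.

\begin{thm}\label{thm:milnor}
Let $n\ge2$, $d>1$ and $J=\{i:Q(\omega_i)<0\}$. Then $J$ is $J_d$ or its complement. There is a $W$-equivariant homeomorphism $P$ of $V$, preserving each face of each chamber, such that
\[
Q(x)=\sum_{i\notin J}\alpha_i(P(x))-\sum_{i\in J}\alpha_i(P(x))\qquad(x\in\overline C).
\]
The real hypersurface $Q=1$ is $W$-homotopy equivalent to the subcomplex of the Coxeter complex on the vertices of type not in $J$. In particular, it has the homotopy type of a wedge of $\beta(J_d)$ spheres of dimension $n-|J|-1$.
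\end{thm}

The reduced homology of this hypersurface therefore carries one of Solomon's descent representations \cite{Solomon,Bjorner}. The closest earlier results of this kind are due to Arnol'd \cite{Arnold} and Saito \cite{Saito}, who related real bifurcation sets to the cone formed by the largest descent class.

\smallskip
In Section 2 we deform $\Theta$ to a map that has one zero for each alcove of $dA_0$. In Section 3 we compute the degree of this map in two ways, which shows that the signed count is the size of some descent class. In Section 4 we identify the descent set and complete the proof of Theorem \ref{thm:main}. Section 5 contains the proofs of Corollary \ref{cor:shi} and Theorem \ref{thm:milnor}.

\section{Alcoves and singular polynomials}
Theorem \ref{thm:main} is immediate if $n=1$ or $d=1$, since both sides equal $1$. From now on we assume $n\ge2$ and $d>1$.

\subsection{Encoding alcoves by points}
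The \emph{affine roots} are the functions $\alpha+k$ on $V$, with $\alpha\in\Phi$ and $k\in\Z$. Put $\alpha_0=1-\theta$, and let $s_0$ be the reflection in its zero set. The affine Weyl group $\widetilde W=\langle s_0,\dots,s_n\rangle$ permutes the alcoves simply transitively, and it acts on functions by $wf=f\circ w^{-1}$. We write $\bar w\in W$ for the linear part of $w$. The affine root $w\alpha_i$ is positive on $wA_0$ and vanishes on the wall between $wA_0$ and $ws_iA_0$.

Let $p_0=c\rho$. No affine root vanishes at $p_0$, because $d$ is coprime to $h$ and $0<|\hgt(\alpha)|<h$. Hence the points $p_w=w^{-1}p_0$ are distinct. Note that $p_{ws_i}=s_ip_w$. Define
\[
\mathcal D=\{w\in\widetilde W:wA_0\subseteq dA_0\},\qquad Z=\{p_w:w\in\mathcal D\}.
\]
Then $|Z|=d^n$.

If $\alpha+k$ takes the value $c$ at $p_0$, then $\hgt(\alpha)\equiv1\pmod h$. So the affine roots with this property are exactly those in
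\[
\Delta=\{\alpha_1,\dots,\alpha_n,\ d-\theta\},
\]
and $dA_0$ is the set where all of them are positive.

\begin{lem}\label{lem:walls}
Let $w\in\mathcal D$, $0\le i\le n$ and $a=\alpha_i(p_w)$.
\begin{enumerate}
\item We have $a\ne0$ and $a\ne-c$. Moreover, $ws_i\notin\mathcal D$ if and only if $a=c$.
\item The wall between $wA_0$ and $ws_iA_0$ lies in $\cH_d$ if and only if $|a|<c$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $a=(w\alpha_i)(p_0)\neq0$, which gives (ii). The equality $a=c$ means that $w\alpha_i\in\Delta$, that is, the wall bounds $dA_0$. The equality $a=-c$ would give a member of $\Delta$ that is negative on $wA_0$.
\end{proof}

\begin{lem}\label{lem:cone}
The only point of $Z$ in the cone $p_0+\overline C$ is $p_0$.
\end{lem}

\begin{proof}
Suppose that $w\in\mathcal D$ and $p_w\in p_0+\overline C$, with $\alpha_i(p_w)>c$ for some $i\in[n]$. The $n+1$ affine roots in $w^{-1}\Delta$ are positive on $A_0$ and take the value $c$ at $p_w$. Let $\alpha+k$ be one of them.

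If $\alpha\in\Phi^+$, then $k\ge0$, and $c=\alpha(p_w)+k\ge c\hgt(\alpha)+k$. This forces $k=0$ and $\alpha=\alpha_j$ for some $j\ne i$. So $\alpha(\omega_i)\le0$, whether $\alpha$ is positive or negative.

The linear parts of the members of $w^{-1}\Delta$ satisfy a linear relation with positive coefficients, so they all vanish at $\omega_i$. This is impossible, since they span $V^*$.
\end{proof}

\subsection{A polynomial map vanishing on $Z$}
For $\mu\in V$, let $D_\mu$ be the directional derivative. For an affine root $\gamma$ with reflection $s_\gamma$, put $\partial_\gamma f=(f-s_\gamma f)/\gamma$. The \emph{Dunkl operators} on $\R[V]$ are
\[
y_\mu=D_\mu-c\sum_{\alpha\in\Phi^+}\alpha(\mu)\,\partial_\alpha .
\]
We use the following description of the irreducible quotient of the polynomial representation of the rational Cherednik algebra at $c=d/h$. See \cite{BEG,Gordon} for $d\equiv1\pmod h$, and \cite{Rouquier,GG} for general $d$.

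\begin{thm}[Berest--Etingof--Ginzburg, Gordon, Rouquier]\label{thm:BEG}
There is a $W$-equivariant polynomial map $\Theta:V\to V$, homogeneous of degree $d$, whose components are annihilated by all $y_\mu$ and have no common complex zero other than $0$. The ideal $(\Theta)$ that they generate has codimension $d^n$. It contains every proper homogeneous ideal that is stable under $W$ and all $y_\mu$.
\end{thm}

The next construction rests on Cherednik's realization of this module by functions on a finite set of alcoves \cite{Cherednik}. We prove what we need.

\begin{pro}\label{pro:psi}
There is a polynomial map $\Psi:V\to V$, equal to $\Theta$ plus terms of lower degree, with the following properties.
\begin{enumerate}
\item The zero set of $\Psi$ is $Z$, and the Jacobian determinant $\Jac$ of $\Psi$ does not vanish on $Z$.
\item For $0\le i\le n$ and $x\in V$,
\begin{equation}\label{eq:exchange}
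(\alpha_i(x)-c)\,\Psi(s_ix)=(\alpha_i(x)\,\bar s_i-c)\,\Psi(x).
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
Let $\cI\subset\R[V]$ be the ideal of $Z$, and let $\cJ$ be the ideal spanned by the top-degree forms of its elements. Both have codimension $d^n$. Put $T_i=s_i+c\,\partial_{\alpha_i}$ for $0\le i\le n$. With $a=\alpha_i(x)$, this reads
\begin{equation}\label{eq:T}
(T_if)(x)=\frac ca\,f(x)+\frac{a-c}{a}\,f(s_ix).
\end{equation}
Lemma \ref{lem:walls}(i) shows that $T_i\cI\subseteq\cI$. Since $T_i$ acts on top-degree forms as $\bar s_i$, the ideal $\cJ$ is $W$-stable.

Let $\mu$ lie in the coroot lattice, and let $t_\mu=s_{i_1}\cdots s_{i_l}$ be a reduced word for the translation by $\mu$. The affine roots $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are those that are positive on $A_0$ and negative on $A_0+\mu$. For each $\alpha\in\Phi^+$, exactly $|\alpha(\mu)|$ of them have linear part $\pm\alpha$, and the sign is opposite to that of $\alpha(\mu)$.

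Expand the product of the $T_{i_k}$ and use $\partial_\gamma s_\gamma=-\partial_\gamma$. Modulo operators that lower the degree by at least two, we get
\[
T_{i_1}\cdots T_{i_l}\equiv t_\mu-c\sum_k\partial_{\gamma_k}t_\mu
\equiv1-D_\mu+c\sum_{\alpha\in\Phi^+}\alpha(\mu)\,\partial_\alpha=1-y_\mu .
\]
Hence $y_\mu\cJ\subseteq\cJ$. Such $\mu$ span $V$, so Theorem \ref{thm:BEG} gives $\cJ\subseteq(\Theta)$. The codimensions agree, so $\cJ=(\Theta)$.

In particular, $\cI$ has no nonzero element of degree less than $d$. For each $\xi\in V^*$ there is therefore a unique $\Psi_\xi\in\cI$ that equals $\xi\circ\Theta$ plus lower terms. It depends linearly on $\xi$, so $\Psi_\xi=\xi\circ\Psi$ for a polynomial map $\Psi$. The $\Psi_\xi$ generate $\cI$ because their top-degree forms generate $\cJ$. This proves (i).

By uniqueness, $T_i\Psi_\xi=\Psi_{\bar s_i\xi}$. In view of Eq.\,(\ref{eq:T}), this is (ii).
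\end{proof}

\section{The signed count as a degree}
The maps $\Psi$ and $\Theta$ are proper and have the same topological degree, because $\Theta$ has no zero on the unit sphere. We compute this degree first from the zeros of $\Psi$, and then from its values on the cone $p_0+\overline C$.

\begin{pro}\label{pro:count}
We have
\[
\deg\Theta=\sgn\Jac(p_0)\sum_{A\subseteq dA_0}(-1)^{\sep(A)}.
\]
\end{pro}

\begin{proof}
By Proposition \ref{pro:psi}(i), $\deg\Theta=\sum_{w\in\mathcal D}\sgn\Jac(p_w)$. Let $w,ws_i\in\mathcal D$ and $a=\alpha_i(p_w)$. Differentiating Eq.\,(\ref{eq:exchange}) at the zero $p_w$ gives
\[
(a-c)\,\Psi'(p_{ws_i})\,\bar s_i=(a\bar s_i-c)\,\Psi'(p_w).
\]
Taking determinants, we obtain
\[
\Jac(p_{ws_i})=\frac{a+c}{a-c}\,\Jac(p_w).
\]
By Lemma \ref{lem:walls}, the sign changes exactly when the wall crossed lies in $\cH_d$. Every alcove of the convex set $dA_0$ is joined to $A_0$ by a gallery inside $dA_0$. Hence $\sgn\Jac(p_w)=(-1)^{\sep(wA_0)}\sgn\Jac(p_0)$.
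\end{proof}

By equivariance, $\Theta(\omega_i)$ is a multiple of $\omega_i$, and it is not zero. Put
\begin{equation}\label{eq:J}
a_i=\langle\Theta(\omega_i),\omega_i\rangle=Q(\omega_i)\ne0,\qquad J=\{i\in[n]:a_i<0\}.
\end{equation}

\begin{pro}\label{pro:degree}
We have $\sgn\Jac(p_0)=(-1)^{|J|}$ and $\deg\Theta=(-1)^{|J|}\beta(J)$.
\end{pro}

\begin{proof}
For a unit vector $x\in\overline C$ and $0<\tau<\infty$, define
\[
H_\tau(x)=\frac{\Psi(p_0+\tau x)}{\tau+\tau^d}.
\]
This extends continuously to $0\le\tau\le\infty$, with $H_0(x)=\Psi'(p_0)x$ and $H_\infty(x)=\Theta(x)$. It never vanishes, by Lemma \ref{lem:cone} and Proposition \ref{pro:psi}(i).

If $\alpha_i(x)=0$ for some $i\in[n]$, then $\alpha_i(p_0+\tau x)=c$, and Eq.\,(\ref{eq:exchange}) shows that $s_i$ fixes $H_\tau(x)$. So the stabilizer of $x$ fixes $H_\tau(x)$. The rule $H_\tau(wx)=wH_\tau(x)$, for $w\in W$, therefore extends $H_\tau$ continuously to the whole unit sphere. We obtain a homotopy from $H_0$ to $\Theta$ through maps into $V\setminus\{0\}$.

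On the ray through $\omega_i$, each $H_\tau$ takes values in $\R\omega_i\setminus\{0\}$. Hence $\Psi'(p_0)\omega_i=g_i\omega_i$, where $g_i$ has the sign of $a_i$. This gives the sign of $\Jac(p_0)$.

Extend $H_0$ homogeneously. It is linear on each chamber, with determinant of sign $(-1)^{|J|}$, and it maps $wC$ bijectively onto $w\Sigma$, where
\[
\Sigma=\{\alpha_i<0\text{ for }i\in J,\ \ \alpha_i>0\text{ for }i\notin J\}.
\]
A point of $C$ thus has one preimage for each $w$ with $w^{-1}C\subseteq\Sigma$. This condition says that $\{i:w\alpha_i\notin\Phi^+\}=J$, that is, $w$ has descent set $J$. Hence $\deg H_0=(-1)^{|J|}\beta(J)$.
\end{proof}

Propositions \ref{pro:count} and \ref{pro:degree} together give
\begin{equation}\label{eq:half}
\sum_{A\subseteq dA_0}(-1)^{\sep(A)}=\beta(J).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
It remains to identify the set $J$ in Eq.\,(\ref{eq:J}). By equivariance, the equations $y_\mu(\xi\circ\Theta)=0$ say that $F=\Theta$ solves the system
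\begin{equation}\label{eq:KZ}
D_\mu F(x)=c\sum_{\alpha\in\Phi^+}\frac{\alpha(\mu)}{\alpha(x)}\,\alpha(F(x))\,\alpha^\vee\qquad(\mu\in V).
\end{equation}
This is the Knizhnik--Zamolodchikov system of the reflection representation, which is integrable (see \cite{CHL}). Its solutions $F:C\to V$ therefore form a space $\cS$ of dimension $n$. We shall construct a positive basis of $\cS$, and then compute the monodromy in this basis.

The operator $v\mapsto\alpha(v)\alpha^\vee$ is twice an orthogonal projection, and
\begin{equation}\label{eq:h}
\sum_{\alpha\in\Phi^+}\alpha(v)\,\alpha^\vee=hv .
\end{equation}
For $F\in\cS$, put $\phi_F(x)=\langle F(x),x\rangle$. Equations (\ref{eq:KZ}) and (\ref{eq:h}) show that $F$ is homogeneous of degree $ch=d$, and that
\begin{equation}\label{eq:grad}
\nabla\phi_F=(d+1)F .
\end{equation}

\subsection{A positive basis of solutions}
By a \emph{face} we mean a relatively open face of $\overline C$, including $C$ itself.

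\begin{lem}\label{lem:boundary}
Every $F\in\cS$ extends continuously to $\overline C$. On a face with linear span $X$, it takes values in $X$. There it satisfies Eq.\,(\ref{eq:KZ}) for $\mu\in X$, with the roots vanishing on $X$ omitted, and Eq.\,(\ref{eq:grad}) holds with the gradient taken in $X$.
\end{lem}

\begin{proof}
Equation (\ref{eq:KZ}) gives $D_\rho|F|^2\ge0$. So $|F(x)|\le|F(x+\rho)|$, and $F$ is bounded on bounded subsets of $C$.

Fix $x_0$ in the face, and write $F=F_1+F_2$ with $F_1\in X$ and $F_2\in X^\perp$. The terms of Eq.\,(\ref{eq:KZ}) that are singular at $x_0$ come from the roots vanishing on $X$, whose coroots span $X^\perp$. Hence $F_1$ has bounded derivatives near $x_0$, and it has a limit at $x_0$.

For $x\in C$ at a small distance $\varepsilon$ from $x_0$, put $u(\tau)=|F_2(x+\tau\rho)|^2$. On $[0,1]$, Eq.\,(\ref{eq:KZ}) gives
\[
u'(\tau)\ge\frac{\kappa\,u(\tau)}{\tau+\varepsilon}-M,
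\]
with constants $0<\kappa<1$ and $M$ independent of $x$. Integrating the derivative of $(\tau+\varepsilon)^{-\kappa}u(\tau)$ yields $u(0)=O(\varepsilon^\kappa)$. So $F_2$ tends to $0$ at $x_0$.

Finally, for $\mu\in X$ the singular terms are absent from Eq.\,(\ref{eq:KZ}), so the equations pass to the limit.
\end{proof}

\begin{lem}\label{lem:max}
Let $F\in\cS$. On the set of unit vectors in a face of dimension at least two, $\phi_F$ has no positive local maximum and no negative local minimum.
\end{lem}

\begin{proof}
At a critical point $x$, Eq.\,(\ref{eq:grad}) gives $F(x)=\phi_F(x)\,x$. Let $\mu$ be a unit vector in the span of the face, orthogonal to $x$. By Eqs.\,(\ref{eq:KZ}) and (\ref{eq:h}), $D_\mu F(x)=d\,\phi_F(x)\,\mu$. The second derivative of $\phi_F$ along the great circle in the direction $\mu$ is therefore
\[
(d+1)\bigl(\langle D_\mu F(x),\mu\rangle-\langle F(x),x\rangle\bigr)=(d^2-1)\,\phi_F(x).
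\]
Since $d>1$, this has the sign of $\phi_F(x)$.
\end{proof}

Consequently, if $\phi_F\ge0$ on the extreme rays of a closed face, then $\phi_F\ge0$ on that face. Applying this to $\pm F$, we see that the map $F\mapsto(\phi_F(\omega_i))_{i\in[n]}$ is injective. So it is an isomorphism $\cS\to\R^n$.

Let $U_1,\dots,U_n$ be the basis of $\cS$ whose functions $\phi_j=\phi_{U_j}$ satisfy $\phi_j(\omega_i)=\delta_{ij}$. The same principle shows that $\phi_j\ge0$ on $\overline C$, and that $\phi_j=0$ on the wall $\alpha_j=0$. By Lemma \ref{lem:boundary}, $U_j$ also vanishes on this wall. By Eq.\,(\ref{eq:J}),
\begin{equation}\label{eq:expand}
\Theta=\sum_{j}a_jU_j\qquad\text{on }\overline C.
\end{equation}

\subsection{The monodromy}
Since $h\ge3$, the number $2c$ is not an integer. On a complex line transversal to the wall $\alpha_j=0$, the system has a regular singular point. Its residue has the eigenvalue $0$ with multiplicity $n-1$, and the eigenvalue $2c$.

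Let $N_j$ be the monodromy of $\cS\otimes\mathbb C$ around this wall. Then
\[
\Pi_j=\frac{1-N_j}{1-e^{4\pi\sqrt{-1}\,c}}
\]
is the projection onto the line of solutions with exponent $2c$, along the solutions that are holomorphic at the wall. This line consists of the solutions vanishing on the wall, so it is spanned by $U_j$. Write $\Pi_jU_i=b_{ji}U_j$, so that $b_{jj}=1$.

\begin{lem}\label{lem:b}
For $i\ne j$ there are positive numbers $k_{ij}$ and $k_{ji}$ such that
\[
b_{ji}=-\frac{k_{ij}}{k_{ji}}\cdot\frac{\cos(\pi/m_{ij})}{\cos\pi c},\qquad
b_{ij}=-\frac{k_{ji}}{k_{ij}}\cdot\frac{\cos(\pi/m_{ij})}{\cos\pi c}.
\]
\end{lem}

\begin{proof}
Put $m=m_{ij}$. We first reduce to the dihedral group $\langle s_i,s_j\rangle$. If $n=2$ there is nothing to reduce, and we put $F^0=F$. Suppose that $n\ge3$. Then $m<h$, so $mc\notin\Z$.

Fix $x_0$ in the face of codimension two on which $\alpha_i=\alpha_j=0$, and let $X$ be its span. Let $y\in X^\perp$ lie in the dihedral chamber. On the line $x_0+\eta y$, the residue of the system at $\eta=0$ is $mc$ times the projection onto $X^\perp$. So the solutions vanishing at $x_0$ form a plane, which must be the span of $U_i$ and $U_j$. They have expansions
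\[
F(x_0+\eta y)=\eta^{mc}\bigl(F^0(y)+O(\eta)\bigr),\qquad F^0(y)\in X^\perp,
\]
and the map $F\mapsto F^0$ is injective.

These expansions are holomorphic and locally uniform in $y$, off the complexified mirrors of the dihedral group. Hence $F^0$ solves Eq.\,(\ref{eq:KZ}) for the dihedral root system, and $F\mapsto F^0$ commutes with $\Pi_i$ and $\Pi_j$. Integrating Eq.\,(\ref{eq:grad}) along the line shows that $\phi_F\ge0$ implies $\langle F^0(y),y\rangle\ge0$.

Now use polar coordinates $(r,\psi/m)$ in $X^\perp$, with $\alpha_i=0$ at $\psi=0$ and $\alpha_j=0$ at $\psi=\pi$. As in Eq.\,(\ref{eq:grad}), $F^0$ is proportional to the gradient of $\phi=\langle F^0(y),y\rangle=r^{mc+1}f(\psi)$. The product of the positive dihedral roots is a multiple of $r^m\sin\psi$. So the trace of the dihedral system is
\[
\nabla^2\phi=2c\,\bigl\langle\nabla\log(r^m\sin\psi),\nabla\phi\bigr\rangle,
\]
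that is,
\[
f''-2c\cot\psi\,f'+(m^{-2}-c^2)f=0 .
\]
In the variable $z=\sin^2(\psi/2)$ this is the hypergeometric equation with parameters $-c+\frac1m$, $-c-\frac1m$ and $\frac12-c$. Its solutions with exponent $c+\frac12$ at $z=0$ and at $z=1$ are
\[
f_0(z)=z^{c+1/2}\,{}_2F_1\bigl(\tfrac12+\tfrac1m,\ \tfrac12-\tfrac1m;\ c+\tfrac32;\ z\bigr),\qquad f_1(z)=f_0(1-z).
\]
Both are positive on $(0,1)$. Hence $U_i^0$ and $U_j^0$ correspond to $k_{ij}f_0$ and $k_{ji}f_1$, with $k_{ij},k_{ji}>0$.

By Gauss's connection formula, $f_0$ is the sum of a solution holomorphic at $z=1$ and $f_1$ multiplied by
\[
\frac{\Gamma(c+\frac32)\,\Gamma(-c-\frac12)}{\Gamma(\frac12+\frac1m)\,\Gamma(\frac12-\frac1m)}=-\frac{\cos(\pi/m)}{\cos\pi c}.
\]
For $m=2$ both sides are $0$. This gives $b_{ji}$, and the symmetry $z\mapsto1-z$ gives $b_{ij}$.
\end{proof}

\begin{pro}\label{pro:eigen}
There are positive numbers $\lambda_i$ such that $(\lambda_ia_i)_{i\in[n]}$ is an eigenvector of $\mathsf M$ for the eigenvalue $2\cos\pi c$. This eigenvalue is simple.
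\end{pro}

\begin{proof}
The Coxeter graph is a tree, so we can choose $\lambda_i>0$ with $\lambda_i/\lambda_j=k_{ij}/k_{ji}$ on every edge. The polynomial solution $\Theta$ has no monodromy, so $\Pi_j\Theta=0$. By Eq.\,(\ref{eq:expand}), $\sum_ib_{ji}a_i=0$ for each $j$. By Lemma \ref{lem:b}, this reads
\[
\cos(\pi c)\,\lambda_ja_j=\sum_{i\ne j}\cos(\pi/m_{ij})\,\lambda_ia_i .
\]
So $v=(\lambda_ia_i)$ is an eigenvector, and it has no zero entry.

Let $v'$ be another eigenvector for the same eigenvalue. Delete an edge $\{i,j\}$, and sum the identity $v'_k(\mathsf Mv)_k=v_k(\mathsf Mv')_k$ over one of the two resulting components. We get $v_iv'_j=v_jv'_i$. Hence $v'$ is proportional to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:eigen}, the set $J$ is $J_d$ or its complement. The theorem now follows from Eq.\,(\ref{eq:half}).
\end{proof}

\section{Shi regions and real Milnor fibres}

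\subsection{Proof of Corollary \ref{cor:shi}}
Take $d=h+1$. Then $2\cos(\pi d/h)=-2\cos(\pi/h)$ is the negative of the Perron--Frobenius eigenvalue of $\mathsf M$. Its eigenvector is the positive eigenvector with the signs changed on one part of the bipartition. Hence $\beta(J_{h+1})=K(W)$.

The set $\cH_{h+1}$ consists of the hyperplanes $\alpha=\hgt(\alpha)$ and $\alpha=\hgt(\alpha)+1$. Translation by $-\rho$ permutes the alcoves, carries $\cH_{h+1}$ to the Shi arrangement, and carries $(h+1)A_0$ to
\[
\Omega=\{\alpha_1>-1,\dots,\alpha_n>-1,\ \theta<2\}.
\]
Give each alcove the area of the Shi region that contains it. The alcove $A_0-\rho$ has area $0$, and crossing a Shi hyperplane changes the area by $\pm1$. So Theorem \ref{thm:main} becomes
\[
\sum_{wA_0\subseteq\Omega}(-1)^{\area(wA_0)}=K(W).
\]

Shi \cite{Shi1} proved that the alcoves $w^{-1}A_0$, for $wA_0\subseteq\Omega$, lie one in each Shi region. Now $\area(wA_0)$ is the number of parallel classes of hyperplanes with no member separating $A_0$ from $wA_0$. Applying $w^{-1}$ to this description shows that $\area(w^{-1}A_0)=\area(wA_0)$. Hence $\sum_R(-1)^{\area(R)}=K(W)$.

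For the other sum, fix $w\in W$. The Shi hyperplanes meeting $wC$ are $w\alpha=1$, for $\alpha\in P_w$. So a region $R\subseteq wC$ is determined by the order ideal $I=\{\alpha\in P_w:w\alpha<1\text{ on }R\}$, and $\area(R)=|I|$. Every order ideal of $P_w$ occurs. Indeed, it is the intersection of $P_w$ with an order ideal of $\Phi^+$, and every order ideal of $\Phi^+$ has the form $\{\alpha:\alpha(x)<1\}$ for a generic $x\in C$ \cite{Shi2}. \qed

\subsection{Proof of Theorem \ref{thm:milnor}}
The first assertion follows from Proposition \ref{pro:eigen}. Define
\[
P(x)=\sum_j|a_j|\,\phi_j(x)\,\omega_j\qquad(x\in\overline C).
\]
By Eq.\,(\ref{eq:expand}), $Q=\sum_ja_j\phi_j$ on $\overline C$, and this is the stated formula for $Q$.

Let $C_L$ be the face spanned by the $\omega_j$ with $j\in L$. The functions $\phi_j$ with $j\notin L$ vanish on $C_L$. The $U_j$ with $j\in L$ restrict to solutions of a linear first-order system on $C_L$. These restrictions are linearly independent, because $\phi_j(\omega_i)=\delta_{ij}$. So their values at each point of $C_L$ are linearly independent.

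In particular, $\phi_j>0$ on $C_L$ for $j\in L$, since a zero of this nonnegative function would be a zero of its gradient. Thus $P$ maps $C_L$ to itself, and by Eq.\,(\ref{eq:grad}) it is a local diffeomorphism there.

The map $P$ is homogeneous, vanishes only at $0$, and preserves all faces. So it is proper, both on $\overline C$ and as a map $C_L\to C_L$. A proper local diffeomorphism is a covering, and $C_L$ is contractible. Hence $P$ is bijective on each face, and it is a homeomorphism of $\overline C$. We extend it to $V$ by $P(wx)=wP(x)$.

By homogeneity, $\{Q=1\}$ is a $W$-equivariant deformation retract of $\{Q>0\}$. The map $P$ carries $\{Q>0\}$ to the union of the $W$-translates of
\[
\Bigl\{x\in\overline C:\ \sum_{i\notin J}\alpha_i(x)>\sum_{i\in J}\alpha_i(x)\Bigr\}.
\]
Shrink the coordinates $\alpha_i$ with $i\in J$ to $0$, and then rescale. This retracts the union onto the subcomplex of the Coxeter complex on the vertices of type not in $J$. By Bj\"orner \cite{Bjorner}, that subcomplex is shellable, and it has the homotopy type of a wedge of $\beta([n]\setminus J)=\beta(J)$ spheres of dimension $n-|J|-1$. \qed

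\section{Concluding remarks}

The alcoves of $dA_0$ index the cells of the homogeneous affine Springer fibre of slope $d/h$. The dimension of a cell is the number of hyperplanes in $\cH_d$ that separate its alcove from the point $c\rho$ \cite{Sommers,GKM}. Theorem \ref{thm:main} thus evaluates the generating function of these dimensions at $q=-1$, up to sign, as the size of a descent class.

Our proof is topological. We do not know a sign-reversing involution on Shi regions whose fixed points correspond to Arnol'd's snakes.

The second question of \cite{EFHL}, on a natural meaning for the $t,q$-Euler numbers $Q_n(t,q)$, is not settled here. In view of \cite{CJV,JV}, we ask whether the bigraded Hilbert series of Gordon's ring of type $B_n$, evaluated at $(q,-1)$, equals $q^{n^2/2}Q_n(q^{1/2},q)$. The two sides agree for $n=1$ and $n=2$, where they equal $q$ and $q^2+q^3+q^4$.

\end{document}
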